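\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{assumpt}{Assumptions on $(L,\mu)$}
\newtheorem*{assumH}{Hessian assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\title{Sharp stability of the Poincaré constant in Hellinger distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the sharp Poincaré constant of a reversible diffusion is stable in Hellinger distance. For a single eigenfunction, we remove the boundary condition in a theorem of Serres and determine the modulus of stability up to a universal factor. For several eigenfunctions with a uniformly elliptic Hessian structure, we obtain a bound of optimal order in both the deficit and the dimension. It follows from a dimension-free inequality between the Hellinger distance and the Stein discrepancy, valid for log-concave reference measures. Applications are given to Gaussian measures, Brascamp--Lieb inequalities and spheres in every dimension, and to gamma distributions.
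\end{abstract}

\section{Introduction}

The Poincaré constant $C_P(\nu)$ of a probability measure $\nu$ on $\R^n$ is the best constant in the inequality $\Var_\nu(f)\leq C\int|\nabla f|^2d\nu$. Among centered measures with $\int|x|^2d\nu=n$, it is minimized by the standard Gaussian $\gamma$. Utev \cite{U} in dimension one, and Courtade, Fathi and Pananjady \cite{CFP} in all dimensions, proved respectively that
$$C_P(\nu)\geq 1+\tfrac19\, d_{TV}(\nu,\gamma)^2\qquad\text{and}\qquad C_P(\nu)\geq 1+\tfrac1n\, W_2(\nu,\gamma)^2 .$$
Serres \cite{S} replaced the Gaussian by the reversible measure of a general diffusion. Later work treats higher eigenvalues in dimension one, again under growth conditions on the coefficients \cite{S2}, and spaces with a curvature bound in place of moment constraints \cite{BF,FGS}. Here we return to the problem of \cite{S}. We use the Hellinger distance, defined by
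$$d_H(\alpha,\beta)^2:=\int\big(\sqrt{d\alpha}-\sqrt{d\beta}\big)^2 ,$$
which dominates $d_{TV}(\alpha,\beta)=\sup_A|\alpha(A)-\beta(A)|$.

Let $L$ be a diffusion generator on a connected manifold $M$, with carré du champ $\Gamma$ and an absolutely continuous reversible probability measure $\mu$. For a probability measure $\nu$ on $M$, $C_P(\nu)$ now denotes the best constant such that $\Var_\nu(g)\leq C_P(\nu)\int\Gamma(g)\,d\nu$ for all $C^1$ functions $g\in L^2(\nu)$. We suppose that $\lambda:=1/C_P(\mu)>0$.

\begin{assumpt}\leavevmode
\begin{enumerate}
\item There is a smooth map $F=(f_1,\dots,f_n)$ whose components are orthonormal in $L^2(\mu)$ and satisfy $-Lf_i=\lambda f_i$.
\item $\Gamma(f_i,f_j)=h_{ij}\circ F$ for a smooth matrix field $h$ on $I:=F(M)$.
\item $h$ is positive definite on the interior of $I$.
\end{enumerate}
\end{assumpt}

For $n=1$ these are the assumptions of \cite{S}. A star denotes the pushforward by $F$. We call $\nu$ \emph{admissible} if $C_P(\nu)<\infty$, $f_i^2$ and $\Gamma(f_i)$ are $\nu$-integrable, and $\int F\,d\nu=0$. We call it \emph{normalized} if moreover
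$$\int|F|^2d\nu=n\qquad\text{and}\qquad\sum_i\int\Gamma(f_i)\,d\nu\leq n\lambda .$$
In that case $\delta:=1/C_P(\mu)-1/C_P(\nu)\geq0$. The main theorem of \cite{S} states that, for $n=1$ and $\nu$ normalized,
\begin{equation}\label{serres}
W_1(\mu^*,\nu^*)\leq C_h\big(\sqrt\delta+\sqrt{C_P(\nu)}\,\delta\big).
\end{equation}
The constant $C_h$ may be infinite. It is shown in \cite{S} to be finite when $h$ lies between suitable powers near the ends of $I$.

Our results are expressed through the \emph{deficit} of an admissible measure,
$$D=D(\nu):=\sum_i\int\Gamma(f_i)\,d\nu-\big(2\lambda-\lambda^2C_P(\nu)\big)\int|F|^2d\nu .$$
It is always nonnegative (Theorem \ref{ipp}), and for normalized measures
\begin{equation}\label{Ddelta}
D\leq n\lambda\Big(\frac{C_P(\nu)}{C_P(\mu)}-1\Big)=n\big(\delta+C_P(\nu)\delta^2\big).
\end{equation}
When $n=1$, let $a<0<b$ be the ends of $I$, and set for $x\in(a,b)$
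$$\underline h(x):=\min_{0\leq s\leq1}h(sx),\qquad \Lambda(x):=\frac1{|x|}\int_x^by\,d\mu^*(y),\qquad \omega(t):=\sup_{a<x<b}\min\Big\{1,\Lambda(x),\frac t{h(x)}\Big\},$$
with $\Lambda(0)=+\infty$. Since $\Lambda$ tends to zero at both ends, $\omega(t)\to0$ as $t\to0$, whatever $h$ is.

\begin{thm}\label{main1}
Let $n=1$, suppose that Assumptions 1--3 hold, and let $\nu$ be admissible.
\begin{enumerate}
\item[(i)] With $c:=\int|F|\,d\nu\big/\int|F|\,d\mu$,
$$\int_{(a,b)}\underline h\,\big(\sqrt{d\nu^*}-\sqrt{c\,d\mu^*}\big)^2\leq15\,D .$$
\item[(ii)] One has $d_H(\mu^*,\nu^*)^2\leq46\,\omega(D)$. This is optimal for every $h$: for the quotient process of Section \ref{quotient}, the supremum of the left-hand side over admissible measures with $D\leq t$ is at least $\omega(t)/2$.
\item[(iii)] If $\nu$ is normalized, then
$$W_1(\mu^*,\nu^*)\leq\min\big\{C_h\sqrt D,\ 14\sqrt{\omega(D)}\big\}.$$
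If moreover, near each end of $I$, $h$ is monotone or bounded away from zero, then $W_1(\mu^*,\nu^*)\leq C\sqrt D$ with a finite $C$ depending only on $h$ and $\lambda$.
\end{enumerate}
\end{thm}

By \eqref{Ddelta}, part (iii) contains \eqref{serres}. The theorem also shows that stability holds, in $W_1$ and in total variation, with no condition at the ends of $I$. Without such a condition the rate in $W_1$ can be arbitrarily slow (Proposition \ref{slow}).

Vector-valued eigenfunctions are proposed in \cite{S} as the natural extension, the obstacle being the control of second derivatives in Stein's equation. We treat them under the following assumption, which is automatic when $n=1$ and $\inf h>0$. It says that $h/\lambda$ is the Stein kernel attached to a moment map \cite{CK,F}.

\begin{assumH}
There is a probability measure $e^{-\varphi}dy$ on an open convex set $\Omega\subset\R^n$, with $\varphi$ convex and $C^2$, such that $\nabla\varphi$ is a diffeomorphism from $\Omega$ onto $I$, pushes $e^{-\varphi}dy$ to $\mu^*$, and satisfies $h\circ\nabla\varphi=\lambda\nabla^2\varphi$.
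\end{assumH}

\begin{thm}\label{main2}
Let $n\geq1$. Suppose that Assumptions 1--3 and the Hessian assumption hold, and that $h\geq\kappa\,\Id$ with $\kappa>0$. Then every admissible $\nu$ satisfies
$$d_{TV}(\mu^*,\nu^*)^2\leq d_H(\mu^*,\nu^*)^2\leq\frac6\kappa\,D .$$
\end{thm}

For the Gaussian measure this extends Utev's inequality to all dimensions: if $\nu$ is centered and $\int|x|^2d\nu=n$, then
\begin{equation}\label{gauss}
C_P(\nu)\geq1+\frac{d_H(\nu,\gamma)^2}{6n}.
\end{equation}
Both the exponent and the dependence on $n$ are optimal. For $n\geq 2$ the Hessian assumption cannot be dropped (Proposition \ref{nohess}).

Theorem \ref{main2} rests on an inequality of independent interest. Let $\pi=e^{-\varphi}dy$ be a probability measure on an open convex set $\Omega\subset\R^n$, with $\varphi$ convex and $C^1$. Let $\eta$ be a probability measure on $\Omega$ with $|y|,|\nabla\varphi|\in L^2(\eta)$. The \emph{Stein discrepancy} $S(\eta|\pi)$ is the best constant in
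$$\Big|\int(\nabla\varphi\cdot\Psi-\dive\Psi)\,d\eta\Big|\leq S\Big(\int|\nabla\Psi|^2d\eta\Big)^{1/2},$$
where $\Psi$ runs over smooth Lipschitz vector fields on $\R^n$. Matrices carry the Hilbert--Schmidt norm.

\begin{thm}\label{stein}
If $\varphi-\kappa|y|^2/2$ is convex for some $\kappa\geq0$, then
$$d_H(\eta,\pi)^2+\kappa\,W_2(\eta,\pi)^2\leq6\,S(\eta|\pi)^2 .$$
\end{thm}

For $\pi=\gamma$, the bound $W_2\leq S$ is due to Ledoux, Nourdin and Peccati \cite{LNP}, and a total variation bound is classical when $n=1$. For $n\geq2$, the total variation bounds of \cite{NPS,LNP} need further information on $\eta$ and lose a logarithm. Nourdin, Peccati and Yang \cite{NPY} avoid the logarithm for the distance on convex sets, with a constant of order $n^{41/24}$. The Wasserstein bounds of \cite{FM,MRRS} for non-Gaussian targets require additional regularity of the coefficients. To our knowledge, the Hellinger bound in Theorem \ref{stein} is new even for $\pi=\gamma$.

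Sections \ref{quotient} and \ref{sectipp} reduce the problem to an approximate integration by parts formula. Theorem \ref{stein} is proved in Section \ref{sectstein}, where the solution of Stein's equation is replaced by a Lipschitz map coming from weak optimal transport. Theorems \ref{main2} and \ref{main1} are proved and applied in Sections \ref{ellipt} and \ref{nonellipt}. Section \ref{sharp} contains the lower bounds and the counterexamples.

\section{The quotient process}\label{quotient}

In this section $n=1$. Following \cite{S}, the quotient process is the diffusion on $I$ with generator $h\psi''-\lambda x\psi'$. Its carré du champ is $h\psi'^2$, its reversible measure is $\mu^*$, and the identity attains its spectral gap $\lambda$.

For a centered probability measure $\alpha$ on $\R$ with finite variance, put
$$m_\alpha(x):=\int_{(x,\infty)}y\,d\alpha(y)\geq0 .$$
Up to normalization, this is the zero-bias density of $\alpha$. By Fubini's theorem, $\int x\psi\,d\alpha=\int\psi'm_\alpha\,dx$ for Lipschitz $\psi$. Moreover $\alpha((x,\infty))\leq m_\alpha(x)/x$ for $x>0$, and similarly on the left. We write $m:=m_{\mu^*}$, so that $\Lambda=m/|x|$.

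\begin{prop}\label{density}
The measure $\mu^*$ is carried by $(a,b)$, and $h\,d\mu^*=\lambda m\,dx$. If $\inf_{[0,b)}h>0$ then $b=+\infty$, and likewise at $a$. If $\inf h>0$, the Hessian assumption holds.
\end{prop}

\begin{proof}
On a level set of $F$, the function $LF$ vanishes almost everywhere. Since $LF=-\lambda F$, the measure $\mu^*$ has no atom at $a$ or $b$. Taking $g=\psi\circ F$ in $\int\Gamma(F,g)\,d\mu=\lambda\int Fg\,d\mu$ gives $h\,d\mu^*=\lambda m\,dx$. Hence $(\log m)'=-\lambda x/h$. As $m$ tends to zero at both ends, the second claim follows.

For the last claim, set $y(x)=\lambda\int_0^xds/h(s)$, $\Omega=y(\R)$ and $\varphi(y(x))=-\log m(x)$. Then $\varphi'(y(x))=x$, $\lambda\varphi''(y(x))=h(x)$, and $e^{-\varphi}dy=\lambda m\,dx/h=d\mu^*$.
\end{proof}

\section{An approximate integration by parts formula}\label{sectipp}

The next statement sharpens the corresponding formula of \cite{S}. Its proof is the Hilbert space argument of \cite{CFP}.

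\begin{thm}\label{ipp}
Let $\nu$ be admissible. Then $D\geq0$, and for all $C^1$ functions $g_1,\dots,g_n\in L^2(\nu)$ with $\Gamma(g_i)\in L^1(\nu)$,
$$\Big|\sum_i\int\big(\Gamma(f_i,g_i)-\lambda f_ig_i\big)d\nu\Big|\leq\sqrt D\,\Big(\sum_i\int\Gamma(g_i)\,d\nu\Big)^{1/2}.$$
\end{thm}

\begin{proof}
Consider the Hilbert space obtained from these functions and the seminorm $\|g\|^2=\int\Gamma(g)\,d\nu$. Since $f_i$ is centered, the linear form $g\mapsto\int f_ig\,d\nu$ is represented by a vector $u_i$ with $\|u_i\|^2\leq C_P(\nu)\int f_i^2d\nu$. Therefore
$$\sum_i\|f_i-\lambda u_i\|^2=\sum_i\Big(\|f_i\|^2-2\lambda\int f_i^2d\nu+\lambda^2\|u_i\|^2\Big)\leq D,$$
and the Cauchy--Schwarz inequality concludes.
\end{proof}

\section{Stein's method for log-concave measures}\label{sectstein}

To bound $S(\eta|\pi)$ from below, one would like to take $\Psi(x)=x-T(x)$ with $T$ the Brenier map from $\eta$ to $\pi$, as in the transport proofs of Cordero-Erausquin \cite{CE}. However, nothing controls $\int|\nabla T|^2d\eta$. We use instead a $7$-Lipschitz map, which transports $\eta$ to $\pi$ up to a martingale step inside certain convex fibres. On a fibre of dimension $k$, the martingale step costs a multiple of $k$ in entropy. This is paid for by $k$ eigenvalues of $\nabla T$ being equal to $7$.

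We use Brenier's theorem and the stability of optimal plans \cite{V} freely. We set $\varphi=+\infty$ outside $\Omega$.

\subsection{Conditional measures on the fibres of a gradient}

Let $q:\R^n\to\R^n$ be the gradient of a $C^1$ convex function. Its fibres are closed and convex. Disintegrating $\gamma$ over $\beta:=q_\#\gamma$ and dividing by the Gaussian density, we can write Lebesgue measure as
\begin{equation}\label{disint}
dz=\int\ell_p\,d\beta(p),
\end{equation}
where $\ell_p$ is a locally finite measure carried by $q^{-1}(p)$. Caravenna and Daneri \cite{CD} proved that the $\ell_p$ are absolutely continuous on the fibres. Ciosmak \cite{Ci} proved log-concavity for the leaves of maximal dimension of a Lipschitz map. We need log-concavity on fibres of every dimension.

\begin{lemm}\label{fibres}
For $\beta$-almost every $p$, the measure $\ell_p$ has a density $e^{-W_p}$, with $W_p$ convex, with respect to Lebesgue measure on the affine hull of its support.
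\end{lemm}

\begin{proof}
Let $\mathcal H(\zeta)=-\int\rho\log\rho$ if $\zeta=\rho\,dz$, and $\mathcal H(\zeta)=-\infty$ if $\zeta$ has no density. This functional is weakly upper semicontinuous on the probability measures on a compact set. It is also concave along generalized geodesics \cite[Section 9.3]{AGS}: if $R_0,R_1$ are the Brenier maps from an absolutely continuous measure $\sigma$ to $\zeta_0,\zeta_1$, then
\begin{equation}\label{mccann}
\mathcal H\big(((1-t)R_0+tR_1)_\#\sigma\big)\geq(1-t)\mathcal H(\zeta_0)+t\mathcal H(\zeta_1).
\end{equation}

Fix compact sets $A_0,A_1$ and $t\in(0,1)$, and put $A_t=(1-t)A_0+tA_1$. Let $B$ be a Borel set with $\beta(B)>0$ on which $\ell_p(A_0)$ and $\ell_p(A_1)$ are bounded away from zero, and let $\sigma=\beta(\cdot|B)$. If a probability measure $\zeta$ on a compact set $A$ satisfies $q_\#\zeta=\sigma$, then
\begin{equation}\label{gibbs}
\mathcal H(\zeta)\leq\log\beta(B)+\int\log\ell_p(A)\,d\sigma(p).
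\end{equation}
This is Gibbs' inequality against the density $\one_A(z)\one_B(q(z))/(\beta(B)\ell_{q(z)}(A))$. For $A=A_i$, $i=0,1$, this density defines a probability measure $\zeta_i$ with $q_\#\zeta_i=\sigma$, for which \eqref{gibbs} is an equality.

Approximate $\sigma$ weakly by absolutely continuous measures $\sigma_j$ on a fixed compact set. Let $R_i^j$ be the Brenier map from $\sigma_j$ to $\zeta_i$. Along a subsequence, $(\mathrm{id},R_0^j,R_1^j)_\#\sigma_j$ converges to the law of a triple $(P,Z_0,Z_1)$, and $(P,Z_i)$ is an optimal coupling of $\sigma$ and $\zeta_i$. Since $\zeta_i$ has a density, this coupling is unique, and so $P=q(Z_i)$.

The fibres being convex, $Z_t=(1-t)Z_0+tZ_1\in A_t$ also satisfies $q(Z_t)=P$. Pass to the limit in \eqref{mccann} and apply \eqref{gibbs} to the law of $Z_t$. This gives
$$\int_B\big(\log\ell_p(A_t)-(1-t)\log\ell_p(A_0)-t\log\ell_p(A_1)\big)\,d\beta(p)\geq0 .$$
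As $B$ is arbitrary, $\ell_p(A_t)\geq\ell_p(A_0)^{1-t}\ell_p(A_1)^t$ almost everywhere.

Outside a single null set, this inequality holds for all rational $t$ and all finite unions of closed rational boxes. By approximation from outside, it holds for all $t$ and all compact sets. By Borell's theorem \cite{B}, a measure with this property has a log-concave density on the affine hull of its support.
\end{proof}

\subsection{A Lipschitz test map}

For a symmetric matrix $A$, set
$$G(A):=\tr(A-\Id)-\tfrac1{12}|A-\Id|^2=3n-\tfrac1{12}|7\,\Id-A|^2 .$$
Thus $G(A)=\sum_ig(a_i)$, where the $a_i$ are the eigenvalues of $A$ and $g(s)=3-(7-s)^2/12$. We have
\begin{equation}\label{scalar}
2\log\frac{2s}{1+s}\leq\log s\leq g(s)\qquad(0<s\leq7).
\end{equation}
Indeed, $g(s)-\log s$ has derivative $(s-1)(6-s)/(6s)$, vanishes at $1$ and is positive at $7$.

\begin{prop}\label{testmap}
Let $\eta=u\pi$ be a probability measure with $|y|^2,\varphi\in L^1(\eta)$. There are a Lipschitz map $T:\R^n\to\R^n$, with $\nabla T$ symmetric and $0\leq\nabla T\leq7\,\Id$, and a coupling $(X,Y)$ of $(\eta,\pi)$, such that $\E[Y|X]=T(X)$ and
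$$\E\big[\varphi(X)-\varphi(Y)+G(\nabla T(X))\big]\geq\tfrac12\,d_H(\eta,\pi)^2 .$$
\end{prop}

\begin{proof}
\emph{Step 1: construction.} This step is a rescaled form of the Brenier--Strassen theorem of Gozlan and Juillet \cite{GJ}. We include the argument because we need the fibres.

As $(X,Y)$ runs over the couplings of $(\eta,\pi)$, the maps $x\mapsto\E[Y|X=x]$ form a convex subset of $L^2(\eta)$. It is closed, by compactness of the set of couplings. Choose a coupling whose map is closest to $x\mapsto7x$, and set
$$P=X-\tfrac17\,\E[Y|X].$$
Then $\E[P\cdot Y']\leq\E[P\cdot Y]$ for every other coupling $(X,Y')$. By gluing, $(P,Y)$ is an optimal coupling of its marginals. Hence $Y\in\partial\Phi(P)$ almost surely, for some lower semicontinuous convex function $\Phi$. Since $P$ is a function of $X$ and $\partial\Phi(P)$ is closed and convex, $\E[Y|X]\in\partial\Phi(P)$ as well.

For $s>0$, the proximal map $Q_s=(\mathrm{id}+s\,\partial\Phi)^{-1}$ is the $1$-Lipschitz gradient of a convex function on $\R^n$. Its fibre over $p$ is $p+s\,\partial\Phi(p)$, whose dimension we denote by $k(p)$. Put
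$$Q=Q_{1/7},\qquad T=7(\mathrm{id}-Q),\qquad\tilde X=P+\tfrac17Y .$$
Then
$$Q(X)=Q(\tilde X)=P,\qquad T(X)=\E[Y|X],\qquad T(\tilde X)=Y,\qquad\E[\tilde X|X]=X .$$
The set $T^{-1}(y)=y/7+\partial\Phi^*(y)$ is a single point for $\pi$-almost every $y$. By the area formula, $\tilde X$ therefore has the density $e^{-\varphi(T)}\det\nabla T$.

In particular $A:=\nabla T(\tilde X)$ is almost surely defined and positive definite. Since $Q$ is constant on a convex set of dimension $k(P)$ containing $\tilde X$, at least $k(P)$ eigenvalues of $A$ are equal to $7$.

\medskip
\emph{Step 2: $\E\,G(\nabla T(X))\geq\E\,G(A)$.} Write $Q=\nabla U$. Let $x=\sum\theta_ix_i$ be a finite convex combination, where $x$ and the $x_i$ are differentiability points of $Q$ in the same fibre $Q^{-1}(p)$. The convex function $U$ is affine on this fibre, so for all $z\in\R^n$
$$U(x+z)-U(x)-p\cdot z\leq\sum\theta_i\big(U(x_i+z)-U(x_i)-p\cdot z\big).$$
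Letting $z\to0$ gives $0\leq\nabla Q(x)\leq\sum\theta_i\nabla Q(x_i)$, and hence $|\nabla Q(x)|^2\leq\sum\theta_i|\nabla Q(x_i)|^2$.

In finite dimension, the barycenter of a probability measure carried by a set is a finite convex combination of points of that set. Apply this to the law of $(\tilde X,|\nabla Q(\tilde X)|^2)$ given $X$. As $X$ and $\tilde X$ have densities, we obtain $|\nabla Q(X)|^2\leq\E\big[|\nabla Q(\tilde X)|^2\,\big|X\big]$. The claim follows since $G(\nabla T)=3n-\frac{49}{12}|\nabla Q|^2$.

It remains to bound from below the expectation of
$$\Xi:=\E\big[\varphi(X)-\varphi(Y)+G(A)\,\big|\,P\big].$$

\emph{Step 3: the midpoint.} Let $Z=(\tilde X+Y)/2=\frac12P+\frac47Y$. It is the image of $\tilde X$ under the bi-Lipschitz map $(\mathrm{id}+T)/2$, so it has a density $\rho$ satisfying
\begin{equation}\label{rho}
\rho(Z)=e^{-\varphi(Y)}\det\big(2A(\Id+A)^{-1}\big).
\end{equation}
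Moreover $P=q(Z)$ for $q(z)=Q_{8/7}(2z)$. Use \eqref{disint} for this map, and put
$$r(p)=\int\rho\,d\ell_p,\qquad v(p)=\frac1{r(p)}\int e^{-\varphi}d\ell_p .$$
The law of $P$ is $r\beta$, and the law of $Z$ given $P=p$ is $\rho\,\ell_p/r(p)$. In particular
\begin{equation}\label{mass}
\E\,v(P)\leq\int e^{-\varphi}dz=1 .
\end{equation}

\emph{Step 4: fibres reduced to a point.} The event $\{k(P)=0\}$ equals both $\{k(Q(X))=0\}$ and $\{k(Q(\tilde X))=0\}$, and $X=\tilde X$ on it. Thus $X$ and $\tilde X$ have the same density on $\{k\circ Q=0\}$. On this event we get
$$u(X)=e^{\varphi(X)-\varphi(Y)}\det A\qquad\text{and}\qquad v(P)=\frac{e^{-\varphi(Z)}}{\rho(Z)}.$$
By \eqref{scalar}, $\Xi\geq\log u(X)$. By \eqref{scalar}, \eqref{rho} and the convexity of $\varphi$, $v(P)\geq u(X)^{-1/2}$. Since $-\log s\geq1-s$,
\begin{equation}\label{point}
\Xi\geq2-2u(X)^{-1/2}\geq2-v(P)-u(X)^{-1/2}.
\end{equation}

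\emph{Step 5: fibres of dimension $k\geq1$.} Fix a typical $p$ with $k=k(p)\geq1$, and let $\E_p$ denote expectation given $P=p$. By Lemma \ref{fibres}, $\ell_p$ has a density $e^{-W}$, with $W$ convex, on an affine space of dimension $j\leq k$. Put $\bar x=\E_pX=\E_p\tilde X$ and $\bar z=\E_pZ$, and contract $Z$ towards its mean:
$$Z'=\bar z+\tfrac78(Z-\bar z)=\tfrac12(\bar x+Y).$$
Making this change of variables in $\int e^{-\varphi}d\ell_p$, we find
$$v(p)\geq\Big(\frac78\Big)^{j}\,\E_p\Big[\frac{e^{W(Z)-W(Z')-\varphi(Z')}}{\rho(Z)}\Big].$$
The point $\bar z$ lies in the relative interior of $\{W<\infty\}$, so $W$ has a subgradient $\xi$ there. By convexity,
$$W(Z)-W(Z')\geq\tfrac18\,\xi\cdot(Z-\bar z)\qquad\text{and}\qquad2\varphi(Z')\leq\E_p\varphi(X)+\varphi(Y).$$
Jensen's inequality and \eqref{rho} now give
$$-2\log v(p)\leq\E_p\Big[\varphi(X)-\varphi(Y)+2\log\det\big(2A(\Id+A)^{-1}\big)\Big]+2k\log\frac87 .$$
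Single out $k$ eigenvalues of $A$ equal to $7$. Together with its share of the last term, each of them contributes
$$2\log\tfrac74+2\log\tfrac87=2\log2\leq g(7)-2\log2,$$
because $4\log2<3$. The other eigenvalues are handled by \eqref{scalar}. Thus $-2\log v(p)\leq\Xi-2k\log2$, and on $\{k(P)\geq1\}$
\begin{equation}\label{big}
\Xi\geq-2\log\frac{v(P)}2\geq2-v(P).
\end{equation}

By \eqref{point} and \eqref{big}, $\Xi\geq2-v(P)-u(X)^{-1/2}$ almost surely. With \eqref{mass}, we conclude that $\E\,\Xi\geq1-\int\sqrt u\,d\pi=\frac12d_H(\eta,\pi)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{stein}}

The moment assumptions and convexity give $\varphi\in L^1(\eta)$. Let $X\sim\eta$, and let $N$ be independent of $X$, with a smooth density compactly supported in $\Omega$. The law $\eta_\varepsilon$ of $X_\varepsilon=(1-\varepsilon)X+\varepsilon N$ has a density, and $\E\varphi(X_\varepsilon)\leq\E\varphi(X)+O(\varepsilon)$.

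Apply Proposition \ref{testmap} to $\eta_\varepsilon$, taking $Y$ conditionally independent of $(X,N)$ given $X_\varepsilon$. The map $\bar T(x)=\E\,T((1-\varepsilon)x+\varepsilon N)$ is smooth and Lipschitz, and $\E[Y|X]=\bar T(X)$. Since $G$ is concave and bounded on $\{0\leq A\leq7\,\Id\}$,
$$\E\,G(\nabla\bar T(X))\geq\E\,G(\nabla T(X_\varepsilon))-O(\varepsilon).$$
Take $\Psi=\mathrm{id}-\bar T$, and write $S=S(\eta|\pi)$. As $St-t^2/12\leq3S^2$ for all $t$,
\begin{align*}
3S^2&\geq\int\big(\nabla\varphi\cdot\Psi-\dive\Psi-\tfrac1{12}|\nabla\Psi|^2\big)d\eta
=\E\big[\nabla\varphi(X)\cdot(X-Y)+G(\nabla\bar T(X))\big]\\
&\geq\E\big[\varphi(X_\varepsilon)-\varphi(Y)+G(\nabla T(X_\varepsilon))\big]+\tfrac\kappa2\,\E|X-Y|^2-O(\varepsilon)\\
&\geq\tfrac12\,d_H(\eta_\varepsilon,\pi)^2+\tfrac\kappa2\,W_2(\eta,\pi)^2-O(\varepsilon).
\end{align*}
Let $\varepsilon\to0$ and use the weak lower semicontinuity of $d_H$. \qed

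\section{Stability under a uniform ellipticity condition}\label{ellipt}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\mathsf y=(\nabla\varphi)^{-1}\circ F$, $\eta=\mathsf y_\#\nu$ and $\pi=e^{-\varphi}dy$. We have $|\nabla\varphi|\in L^2(\eta)$, and hence $|y|\in L^2(\eta)$ because $\nabla^2\varphi\geq(\kappa/\lambda)\Id$.

Given a smooth Lipschitz field $\Psi$, put $g_i=\Psi_i\circ\mathsf y$. The Jacobian matrix of $(\nabla\varphi)^{-1}$ is $\lambda h^{-1}$, so the chain rule gives
$$\sum_i\Gamma(f_i,g_i)=\lambda\,(\dive\Psi)(\mathsf y),\qquad\sum_i\Gamma(g_i)=\lambda^2\sum_i\nabla\Psi_i(\mathsf y)\cdot h(F)^{-1}\nabla\Psi_i(\mathsf y)\leq\frac{\lambda^2}\kappa|\nabla\Psi(\mathsf y)|^2 .$$
Theorem \ref{ipp} yields $S(\eta|\pi)^2\leq D/\kappa$. Since $d_H(\mu^*,\nu^*)=d_H(\pi,\eta)$, Theorem \ref{stein} concludes.
\end{proof}

\subsection{Application: Brascamp--Lieb inequalities on $\R^n$}

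Let $\mu=e^{-\varphi}dy$ with $\varphi$ smooth and $\nabla^2\varphi\geq\kappa\,\Id$, $\kappa>0$, and let $\Gamma(g)=\nabla g\cdot(\nabla^2\varphi)^{-1}\nabla g$. The Brascamp--Lieb inequality says that $C_P(\mu)=1$, and the functions $\partial_i\varphi$ attain it. Orthonormality was not used in Theorem \ref{ipp} or in the proof above. That proof therefore applies to $F=\nabla\varphi$, for which $\eta=\nu$.

\begin{corol}
If $\int\nabla\varphi\,d\nu=0$ and $\int\Delta\varphi\,d\nu\leq\int|\nabla\varphi|^2d\nu<\infty$, then
$$d_H(\mu,\nu)^2+\kappa\,W_2(\mu,\nu)^2\leq\frac6\kappa\,\big(C_P(\nu)-1\big)\int|\nabla\varphi|^2d\nu .$$
\end{corol}

No upper bound on any derivative of $\varphi$ is needed. The total variation bound for $n=1$ is in \cite{S}, and the case $\mu=\gamma$ gives \eqref{gauss}.

\subsection{Application: the sphere $\mathbb S^d$}

In \cite{S} the law of one coordinate is controlled in $W_1$. We can now control the whole measure.

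\begin{corol}
Let $\mu$ be the uniform probability measure on $\mathbb S^d$, $d\geq1$, with the usual carré du champ. If $\int\theta\,d\nu(\theta)=0$, then
$$d_H(\mu,\nu)^2\leq6d\,\big(d\,C_P(\nu)-1\big).$$
\end{corol}

\begin{proof}
For $F(\theta)=\theta$ we have $\lambda=d$ and $D=d(d\,C_P(\nu)-1)$. Let $\eta$ be the law of $R\Theta$, where $\Theta\sim\nu$ and $R$ is independent with density proportional to $r^de^{-r^2/2}$. Then $d_H(\eta,\gamma)=d_H(\nu,\mu)$.

Given $\Psi$, put $\psi(r,\theta)=\theta\cdot\Psi(r\theta)$. Apply Theorem \ref{ipp} to $g_i(\theta)=\Psi_i(r\theta)$ and divide by $r$:
$$\Big|\int\Big(\dive\Psi(r\theta)-\partial_r\psi-\frac dr\,\psi\Big)d\nu(\theta)\Big|\leq\sqrt D\,\Big(\int|\nabla\Psi(r\theta)|^2d\nu(\theta)\Big)^{1/2}.$$
Integrate against the law of $R$, under which $\partial_r\psi+\frac dr\psi$ and $r\psi$ have the same mean. We obtain $S(\eta|\gamma)^2\leq D$, and Theorem \ref{stein} applies.
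\end{proof}

\section{Stability without ellipticity}\label{nonellipt}

In this section $n=1$. Replacing $L$ by $L/\lambda$ divides $h$ and $D$ by $\lambda$, so we may assume that $\lambda=1$.

\subsection{A local estimate}

Apply Theorem \ref{ipp} to $g=\psi\circ F$, with $\psi'$ continuous and compactly supported. The Riesz representation theorem gives a function $e$ such that
$$m_{\nu^*}\,dx=(1+e)\,h\,d\nu^*\qquad\text{and}\qquad\int he^2d\nu^*\leq D .$$
Put $w=m_{\nu^*}/m$ on $(a,b)$, so that $w(0)=c$. From Proposition \ref{density} and $dm_\alpha=-x\,d\alpha$, we get
\begin{equation}\label{ode}
w\,d\mu^*=(1+e)\,d\nu^*\ \text{ on }(a,b),\qquad\Lambda\,dw=e\,d\nu^*\ \text{ on }(0,b).
\end{equation}
In particular $e\geq-1$ on $(a,b)$, with equality at the atoms of $\nu^*$.

\begin{lemm}\label{local}
Let $J=[x_-,x_+]$ with $a<x_-<0<x_+<b$, and let $E_J=\int_Je^2d\nu^*$. Then
$$\int_J\big(\sqrt{d\nu^*}-\sqrt{c\,d\mu^*}\big)^2\leq15E_J,\qquad\nu^*(J^c)\leq2c\big(\Lambda(x_-)+\Lambda(x_+)\big)+8E_J .$$
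\end{lemm}

\begin{proof}
If $c=0$, then $\nu^*$ is the Dirac mass at $0$ and $E_J=1$, so we may assume $c>0$. For $s\geq0$ let $\Theta(s)=(s-c)^2/(s+c)$. Then
$$(\sqrt s-\sqrt c)^2\leq\Theta(s)\leq|s-c|,\qquad|\Theta'|\leq3,\qquad s\,\Theta'(s)^2\leq2\Theta(s).$$
The last inequality comes from $2(s+c)^3-s(s+3c)^2=(s-c)^2(s+2c)$. We also use
$$te\leq\tfrac14t^2(1+e)+4e^2\qquad(|t|\leq3,\ e\geq-1).$$
This is clear for $e\geq0$. For $e<0$ it follows by writing $te=(1+e)te-te^2$.

Take $t=\Theta'(w)$. By \eqref{ode} and the chain rule, as measures on $(0,b)$,
$$\Lambda\,d\Theta(w)\leq\tfrac14\Theta'(w)^2w\,d\mu^*+4e^2d\nu^*\leq\tfrac12\Theta(w)\,d\mu^*+4e^2d\nu^* .$$
This remains true at an atom $x$ of $\nu^*$, where $e=-1$ and the left-hand side has mass at most $3\nu^*(\{x\})$.

Moreover $d\Lambda\leq-d\mu^*$ on $(0,b)$, and $\Lambda(x)\Theta(w(x))\leq\int_{(0,x]}|e|\,d\nu^*\to0$ as $x\downarrow0$. Integrating $d(\Lambda\Theta(w))$ therefore gives
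\begin{equation}\label{hardy}
\Lambda(x_+)\Theta(w(x_+))+\frac12\int_0^{x_+}\Theta(w)\,d\mu^*\leq4\int_{(0,x_+]}e^2d\nu^* .
\end{equation}
The left side of the origin is treated by reflection. Hence $\int_J(\sqrt w-\sqrt c)^2d\mu^*\leq8E_J$, while
$$\int_J\big(\sqrt{d\nu^*}-\sqrt{w\,d\mu^*}\big)^2=\int_J\big(1-\sqrt{1+e}\big)^2d\nu^*\leq E_J .$$
The first claim follows since $(1+\sqrt8)^2<15$. The second follows from \eqref{hardy} and its reflection, because $\nu^*((x_+,\infty))\leq\Lambda(x_+)w(x_+)$ and $w\leq2c+2\Theta(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(i) and of the upper bound in (ii)]
Each nonempty level set $\{\underline h>s\}$ is an open interval containing $0$. By exhaustion, the first bound of Lemma \ref{local} holds on it. Integrating over $s>0$ and using $\underline h\leq h$ proves (i).

Let $t>D$ and $\omega=\omega(t)$. We may assume $\omega<1$. The function $\Lambda$ decreases continuously and strictly from $+\infty$ to $0$ as one moves from the origin to either end. Choose $J$ with $\Lambda(x_\pm)=\omega$. By the definition of $\omega$ we have $t/h\leq\omega$ on $J$, so $E_J\leq\omega$. Also $\mu^*(J^c)\leq2\omega$. Lemma \ref{local} gives
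\begin{equation}\label{global}
\int_J\big(\sqrt{d\nu^*}-\sqrt{c\,d\mu^*}\big)^2+\nu^*(J^c)+c\,\mu^*(J^c)\leq23(1+c)\,\omega .
\end{equation}
The left-hand side is at least $1+c-2\sqrt c\int\sqrt{d\mu^*d\nu^*}\geq\frac{1+c}2\,d_H(\mu^*,\nu^*)^2$. Finally let $t\downarrow D$. The function $\omega$ is continuous, since it is nondecreasing, $\omega(t)/t$ is nonincreasing and $\omega(0^+)=0$.
\end{proof}

\subsection{Stability in $W_1$ distance}

\begin{proof}[Proof of Theorem \ref{main1}(iii)]
Both measures have second moment $1$. By the Cauchy--Schwarz inequality and (ii),
$$W_1(\mu^*,\nu^*)\leq\int|x|\,d|\mu^*-\nu^*|\leq2\,d_H(\mu^*,\nu^*)\leq14\sqrt{\omega(D)} .$$

For $f$ of class $C^1$ and $1$-Lipschitz, \cite{S} gives an explicit solution of $h\psi'-x\psi=f-\mu^*(f)$ with $\|\sqrt h\,\psi'\|_\infty\leq C_h$. By the formulas there, $\psi$ is bounded, and $h\psi'$ tends to zero at a finite end of $I$. Apply Theorem \ref{ipp} to $\psi\circ F$, first cutting off $\psi'$ near the ends. This gives $W_1(\mu^*,\nu^*)\leq C_h\sqrt D$.

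We turn to the last claim, and let $C$ denote constants depending only on $h$. Note that $c\leq1/\int|x|\,d\mu^*$. It is enough to prove that
\begin{equation}\label{lip}
\Big|\int f\,d(\nu^*-c\mu^*)\Big|\leq C\sqrt D
\end{equation}
for $1$-Lipschitz $f$ with $|f(0)|\leq1$, since the choice $f=1$ then bounds $|1-c|$.

If $\underline h$ is bounded below on the support of $f$, then \eqref{lip} follows from (i), the Cauchy--Schwarz inequality and the second moments. This covers a fixed compact neighborhood of the origin. It also covers an end at which $h$ is bounded away from zero, since such an end is infinite by Proposition \ref{density}.

By a partition of unity and symmetry, there remains the case where $f$ vanishes on $(-\infty,x_1]$ for a fixed $x_1>0$, and $h$ is nonincreasing near $b$. Then $|(f/x)'|\leq C$, and for $0<x<b$
$$\int_x^bm(y)\,dy=\int_x^bh\,d\mu^*\leq C\,h(x)\Lambda(x).$$
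By \eqref{ode} and Fubini's theorem, the left-hand side of \eqref{lip} equals
$$\Big|\int_0^b(f/x)'(w-c)\,m\,dx\Big|\leq C\int_{(0,b)}\frac{|e(x)|}{\Lambda(x)}\int_x^bm(y)\,dy\,d\nu^*(x)\leq C\int h|e|\,d\nu^*\leq C\sqrt D ,$$
where the last step uses $\int h\,d\nu^*\leq1$.
\end{proof}

\subsection{Application: gamma distributions}

Let $\mu$ be a gamma distribution with shape parameter $s>0$, and let $\Gamma(g)=xg'^2$. The eigenfunction is affine, and an admissible $\nu$ is normalized as soon as it has the first two moments of $\mu$. For $s\geq1$, the following improves the Kolmogorov bound of order $\delta^{1/4}$ in \cite{S}.

\begin{corol}
If $\nu$ is normalized and $0<D\leq1/2$, then
$$d_{TV}(\mu,\nu)\leq C_\mu\begin{cases}\sqrt D&\text{if }s>1,\\ \sqrt{D\log(1/D)}&\text{if }s=1,\\ D^{s/(s+1)}&\text{if }s<1.\end{cases}$$
\end{corol}

\begin{proof}
Near the finite end $b$ we have $h\asymp b-x$, $\Lambda\asymp(b-x)^s$ and $d\mu^*/dx\asymp(b-x)^{s-1}$. Elsewhere $h$ is bounded below. For small $D$, it follows that $\omega(D)\asymp D^{s/(s+1)}$, and that the interval $J$ in \eqref{global} with $t=2D$ satisfies $b-x_+\asymp D^{1/(s+1)}$.

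Use $|y^2-z^2|\leq(y-z)^2+2z|y-z|$ on $J$, together with (i) and \eqref{global}. We get
$$d_{TV}(\mu,\nu)\leq|\nu^*-c\mu^*|(\R)\leq C\omega(D)+C\Big(D\int_J\frac{d\mu^*}{\underline h}\Big)^{1/2}.$$
In the three cases, the integral is of order $1$, $\log(1/D)$ and $D^{(s-1)/(s+1)}$ respectively.
\end{proof}

\section{Sharpness and comparison}\label{sharp}

We use a classical consequence of Hoeffding's covariance identity (see \cite{SW}). For a probability measure $\alpha$ on $\R$, let $K(x,y)=\alpha((-\infty,x\wedge y])\,\alpha((x\vee y,\infty))$. Then $\Var_\alpha(f)=\iint K(x,y)f'(x)f'(y)\,dx\,dy$. For Lipschitz $g$ with $g'>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{hoeff}
\Var_\alpha(f)\leq\int\frac{f'(x)^2}{g'(x)}\Big(\int K(x,y)g'(y)\,dy\Big)dx .
\end{equation}
The inner integral equals $\int_{(x,\infty)}(g-\alpha(g))\,d\alpha$. In particular $\Var_\alpha(f)\leq\int f'^2m_\alpha\,dx$ when $\alpha$ is centered.

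\subsection{Optimality of the rates}

\begin{proof}[Proof of the lower bound in Theorem \ref{main1}(ii)]
Again take $\lambda=1$. By symmetry it suffices to consider a point $x_0\in[0,b)$. Put $s=\min\{1,\Lambda(x_0),t/h(x_0)\}$ and
$$\nu=\frac1N\Big(\one_{x<x_0}\,\mu^*+s\,\delta_{x_0}+\Big(1-\frac s{\Lambda(x_0)}\Big)\one_{x>x_0}\,\mu^*\Big),$$
where $\delta_{x_0}$ is a Dirac mass. The normalizing constant $N$ lies in $[1,2]$. The measure $\nu$ is centered, and $m_\nu\,dx=h\,d\nu$ away from $x_0$. So $C_P(\nu)\leq1$ by \eqref{hoeff}, and
$$D\leq\int(h-x^2)\,d\nu=s\,h(x_0)/N\leq t .$$
The atom alone gives $d_H(\mu^*,\nu)^2\geq s/2$. Take the supremum over $x_0$.
\end{proof}

These measures need not be normalized. For the Gaussian, the rates are also optimal among normalized measures. Let
$$\nu_1=\frac1{1+\varepsilon}\,\mathcal N(0,1+\varepsilon)+\frac\varepsilon{1+\varepsilon}\,\delta_0 .$$
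The measure $\nu_1^{\otimes n}$ is isotropic, and $C_P(\nu_1^{\otimes n})\leq1+\varepsilon$ by \eqref{hoeff} and tensorization. Its absolutely continuous part has mass $(1+\varepsilon)^{-n}$, so $d_H(\nu_1^{\otimes n},\gamma)^2\geq2-2(1+\varepsilon)^{-n/2}\sim n\varepsilon$ as $\varepsilon\to0$. In every dimension, the best constant in place of $6$ in \eqref{gauss} is thus at least $1$.

The order $\sqrt\delta$ is optimal for $W_1$ and $d_{TV}$ too. Take $\xi\neq0$ smooth, odd and compactly supported. For small $t$, put $g=x+t\xi$ and $\nu=e^{-V}dx$ with $V'=(g''+g)/g'$. Then $(g'e^{-V})'=-ge^{-V}$, so the quadratic form $\int f'^2d\nu-\Var_\nu(f)$ is nonnegative by \eqref{hoeff} and vanishes at $g$. Its value at $x=g-t\xi$ is therefore $O(t^2)$. After a dilation by $1+O(t^2)$, the measure is normalized and $\delta=O(t^2)$. On the other hand $V'=x+t(\xi''-x\xi'+\xi)+O(t^2)$, and the bracket is not identically zero. Both distances to $\gamma$ are thus at least of order $t$.

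\subsection{There is no general rate in $W_1$}

\begin{prop}\label{slow}
Let $r:[0,\infty)\to[0,\infty)$ be nondecreasing with $r(0^+)=0$. There are a diffusion on $\R$ satisfying Assumptions 1--3, and normalized measures $\nu_j$, such that $\delta(\nu_j)\to0$ and $W_1(\mu^*,\nu_j^*)\geq r(\delta(\nu_j))$.
\end{prop}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Given lengths $l_j\in(0,1/2]$, $j\geq1$, put $\chi_j(x)=\chi((x-j)/l_j)$, $B_j=[j,j+l_j]$, and
$$M_0=\exp\Big(-\frac{x^2}2-\sum_j\chi_j\Big),\qquad\frac1H=1+\sum_j\frac{\chi_j'}x .$$
Let $\Gamma(f)=Hf'^2$, and let $\mu$ be proportional to $M_0\,dx/H=-dM_0/x$. The generator is $Hf''-xf'$. By \eqref{hoeff}, $C_P(\mu)=1$, and we can take $F=x/\sqrt{\Var_\mu(x)}$.

Below, $C$ is universal, and $c_j$ denotes positive numbers depending on $j$ but not on the lengths. Fix $j$, and choose $z\in B_{j+1}$ with $\chi_{j+1}'(z)=1/l_{j+1}$, so that $H(z)\leq z\,l_{j+1}$. For $s\in[0,1/2]$ and $u\in[0,1]$, define
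$$M_{s,u}=M_0\,e^{s\chi_j}\big(1-u\one_{[z,\infty)}\big),\qquad\nu=-\frac{dM_{s,u}}{Nx},\qquad N=\int\frac{1-M_{s,u}}{x^2}\,dx .$$
Then $\nu$ is a centered probability measure with $m_\nu=M_{s,u}/N$. Both $N$ and the variance $V(s,u)=\int M_{s,u}\,dx/N$ lie in $[1/C,C]$. Away from $z$,
\begin{equation}\label{cond}
H\,d\nu=\big(1-s(1-H)\one_{B_j}\big)\,m_\nu\,dx .
\end{equation}

\emph{Normalization.} The variance increases with the function $M_{s,u}$. Since $e^{-x^2/2-|x|}\leq M_0\leq e^{-x^2/2}$, we have
$$V(s,0)\geq V(0,0),\qquad V(0,1)\leq V(0,0)-c_j,\qquad V(s,1)\leq V(0,1)+Cs .$$
We can thus fix $s=s_j>0$ independently of the lengths, and then $u$, so that $V(s,u)=V(0,0)=\Var_\mu(x)$. Call the resulting measure $\nu_j$. By \eqref{cond} and the choice of $z$,
$$N\int(H-x^2)\,d\nu_j\leq l_{j+1}-s_j\int_{B_j}(1-H)M_0\,dx .$$
The last integral is positive and depends only on $j$ and $l_j$. So the normalization conditions hold once $l_{j+1}$ is small enough.

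\emph{Poincaré constant.} Use \eqref{hoeff} with $g'=1+\one_{B_j}$. Since $K(x,y)\leq\min\{1,m_{\nu_j}(x)/|x|\}\leq Cm_{\nu_j}(x)$, the inner integral is at most $(1+Cl_j)m_{\nu_j}$. By \eqref{cond}, $m_{\nu_j}dx/g'\leq H\,d\nu_j$. Hence $C_P(\nu_j)\leq1+Cl_j$, and $\delta(\nu_j)\leq Cl_j$.

\emph{Distance.} The density $d\nu_j/d\mu$ is constant on $(j-\frac12,j)$ and on $(j+\frac12,j+1)$, and the two constants have ratio $e^{s_j}$. One of them differs from $1$ by at least $c_j$. Testing against a tent function on that interval gives $W_1(\mu^*,\nu_j^*)\geq c_j$.

It remains to choose $l_j\to0$ inductively, small enough for the normalization and for $r(Cl_j)\leq c_j$.
\end{proof}

\subsection{The Hessian assumption cannot be removed}

\begin{prop}\label{nohess}
There are diffusions on $\R^2$ satisfying Assumptions 1--3, with $\mu=\gamma$, $F(x)=x$, $\lambda=1$ and $h\geq\frac34\Id$, and admissible measures $\nu$, for which $D\to0$ while $d_H(\nu,\gamma)$ stays bounded away from zero.
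\end{prop}

\begin{proof}
Use polar coordinates. Let $\alpha(r)$ be smooth and nondecreasing, equal to $3/4$ on $[0,1]$ and to $1$ on $[1+\varepsilon,\infty)$. Put
$$\beta=(r\alpha)'+r^2(1-\alpha)\geq\tfrac34,\qquad\Gamma(f)=\alpha f_r^2+\beta r^{-2}f_\theta^2,\qquad A=r\alpha\,e^{-r^2/2},$$
so that $A'=(\beta-r^2)e^{-r^2/2}$. Let $\nu$ be proportional to $u(r)\gamma$, where
$$u=1\text{ on }[0,1),\qquad u=\tfrac32\text{ on }[1,1+\varepsilon),\qquad u=\frac32-\frac{A(1)}{2A(1+\varepsilon)}\text{ on }[1+\varepsilon,\infty).$$
The last value tends to $9/8$ as $\varepsilon\to0$, so $\nu$ stays away from $\gamma$. For small $\varepsilon$ we have $1\leq u\leq\frac32$, and
$$B(r):=\int_0^ruA'=uA-\tfrac12A(1)\one_{[1,1+\varepsilon)}$$
satisfies $0\leq B\leq uA$.

We claim that $C_P(\nu)\leq1$. It suffices to treat smooth compactly supported $f$. By orthogonality, we may assume that $f$ is radial or has mean zero on every circle. In the second case, Wirtinger's inequality and an integration by parts give
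$$\iint\big(\Gamma(f)-f^2\big)u\,re^{-r^2/2}dr\,d\theta\geq\iint\Big(Bf_r^2+B'\frac{f^2}r\Big)dr\,d\theta=\iint B\Big(f_r-\frac fr\Big)^2dr\,d\theta\geq0 .$$
If $f$ is radial, it is orthogonal to linear functions, so $\Var_\gamma(f)\leq\frac12\int f_r^2d\gamma$. Hence $\Var_\nu(f)\leq\frac34\int f_r^2d\nu\leq\int\Gamma(f)\,d\nu$, which proves the claim. Consequently
$$D\leq\int(\alpha+\beta-r^2)\,d\nu=\frac{\int_0^\infty(uA-B)\,dr}{\int u\,d\gamma}\leq\frac{\varepsilon A(1)}2 .$$
The same computation with $u=1$ shows that $C_P(\gamma)=1$ for this carré du champ, and that the coordinates attain it.
\end{proof}

Two questions are not settled here. Theorem \ref{main1}(iii) and Proposition \ref{slow} do not characterize the functions $h$ for which the $W_1$ rate is $\sqrt\delta$. For $n\geq2$, we do not know the modulus of stability under the Hessian assumption when ellipticity fails.

\begin{thebibliography}{99}
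\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savaré. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Birkhäuser, 2005.
\bibitem{BF} J. Bertrand, M. Fathi. Stability of eigenvalues and observable diameter in RCD$(1,\infty)$ spaces. arXiv:2107.05324.
\bibitem{B} C. Borell. Convex set functions in $d$-space. \emph{Period. Math. Hungar.} 6 (1975).
\bibitem{CD} L. Caravenna, S. Daneri. The disintegration of the Lebesgue measure on the faces of a convex function. \emph{J. Funct. Anal.} 258 (2010).
\bibitem{Ci} K. J. Ciosmak. Leaves decompositions in Euclidean spaces and optimal transport of vector measures. arXiv:1905.02182.
\bibitem{CE} D. Cordero-Erausquin. Some applications of mass transport to Gaussian-type inequalities. \emph{Arch. Ration. Mech. Anal.} 161 (2002).
\bibitem{CK} D. Cordero-Erausquin, B. Klartag. Moment measures. arXiv:1304.0630.
\bibitem{CFP} T. A. Courtade, M. Fathi, A. Pananjady. Existence of Stein kernels under a spectral gap, and discrepancy bounds. arXiv:1703.07707.
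\bibitem{F} M. Fathi. Stein kernels and moment maps. arXiv:1804.04699.
\bibitem{FGS} M. Fathi, I. Gentil, J. Serres. Stability estimates for the sharp spectral gap bound under a curvature-dimension condition. arXiv:2202.03769.
\bibitem{FM} M. Fathi, D. Mikulincer. Stability estimates for invariant measures of diffusion processes, with applications to stability of moment measures and Stein kernels. arXiv:2010.14178.
\bibitem{GJ} N. Gozlan, N. Juillet. On a mixture of Brenier and Strassen theorems. \emph{Proc. Lond. Math. Soc.} 120 (2020).
\bibitem{LNP} M. Ledoux, I. Nourdin, G. Peccati. Stein's method, logarithmic Sobolev and transport inequalities. arXiv:1403.5855.
\bibitem{MRRS} G. Mijoule, M. Rai\v{c}, G. Reinert, Y. Swan. Stein's density method for multivariate continuous distributions. \emph{Electron. J. Probab.} 28 (2023).
\bibitem{NPS} I. Nourdin, G. Peccati, Y. Swan. Entropy and the fourth moment phenomenon. \emph{J. Funct. Anal.} 266 (2014).
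\bibitem{NPY} I. Nourdin, G. Peccati, X. Yang. Multivariate normal approximation on the Wiener space: new bounds in the convex distance. arXiv:2001.02188.
\bibitem{SW} A. Saumard, J. A. Wellner. On the isoperimetric constant, covariance inequalities and $L_p$-Poincaré inequalities in dimension one. \emph{Bernoulli} 25 (2019).
\bibitem{S} J. Serres. Stability of the Poincaré constant. arXiv:2105.12607.
\bibitem{S2} J. Serres. Stability of higher order eigenvalues in dimension one. arXiv:2205.15594.
\bibitem{U} S. A. Utev. Probability problems connected with a certain integrodifferential inequality. \emph{Siberian Math. J.} 30 (1989).
\bibitem{V} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.
\end{thebibliography}

\end{document}
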